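\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\newcommand{\noin}{\noindent}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Local points and Rickard's question on \\
inverse images of block varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noin Rickard asked whether the subgroup theorem of Avrunin and Scott
holds for block varieties, with restriction to a defect group taken
along a source idempotent. We show that, at every prime, the answer
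is no, even for simple modules. For an arbitrary almost-source
idempotent, we show that the subgroup theorem holds if and only if
certain multiplicities of local pointed groups are non-zero. We deduce
that, for $p \geq 5$, it holds for the source idempotents of a block
of a symmetric group if and only if the defect groups are abelian. It
holds for all blocks of $p$-solvable groups, and every block has some
almost-source idempotent for which it holds.

\smallskip
\noin {\it 2020 Mathematics Subject Classification:} 20C20, 20J06, 20C30.

\smallskip
\noin {\it Keywords:} block variety, source idempotent, local pointed
group, symmetric group
\end{abstract}

\section{Introduction}
\label{s1}

The cohomology variety of a module for a finite group determines the
varieties of all the restrictions of the module. That is the subgroup
theorem of Avrunin--Scott \cite{AS82}. A module belonging to a block
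also has a block variety, introduced by Linckelmann \cite{Lin99}. We
shall determine when the subgroup theorem carries over to block
varieties.

Let $k$ be an algebraically closed field of prime characteristic $p$.
All groups are finite and all modules are finitely generated. For a
group $H$, we write $\cV_H$ for the maximal ideal spectrum of
$H^*(H, k)$, and $\cV_H(M)$ for the variety of a $kH$-module $M$.
Given $K \leq H$, restriction induces a map
$\rho_K^H : \cV_K \rightarrow \cV_H$. The subgroup theorem says that
$\cV_K(M) = (\rho_K^H)^{-1}(\cV_H(M))$.

Our references for pointed groups, Brauer pairs and fusion systems are
Linckelmann \cite{Lin18} and Th\'evenaz \cite{The95}. Let $B = kGb$ be
a block algebra of a group $G$. Fix a maximal $b$-Brauer pair
$(D, b_D)$, with fusion system $\cF$. For $P \leq D$, let $b_P$ be the
block of $kC_G(P)$ such that $(P, b_P) \leq (D, b_D)$. An idempotent
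$\ell \in B^D$ is an {\bf almost-source idempotent} provided
$0 \neq \br_P(\ell) \leq b_P$ for every $P \leq D$. The almost-source
idempotents that are primitive in $B^D$ are the {\bf source
idempotents}. They form a single point of $D$. The letter $i$ will
denote one of them.

The block cohomology $H^*(B)$ is the subalgebra of $\cF$-stable
elements of $H^*(D, k)$. Its maximal ideal spectrum $\cV_B$ receives a
finite surjection $r : \cV_D \rightarrow \cV_B$. The block variety
$\cV_B(M)$ of a $B$-module $M$ is defined through the Hochschild
cohomology of $B$. By \cite[Theorem 2.1]{Lin02},
$$\cV_B(M) = r(\cV_D(iM)) \; ,$$
and that equality can serve here as the definition. We say that an
almost-source idempotent $\ell$ has the {\bf inverse image property}
provided
\begin{equation}
\cV_D(\ell M) = r^{-1}(\cV_B(M)) \tag{$*$}
\end{equation}
for every $B$-module $M$.

\begin{thm}
\label{1.1}
{\rm (Kawai \cite[Proposition 5.2]{Kaw03}.)}
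If $D$ is abelian, then the source idempotents of $B$ have the inverse
image property.
\end{thm}

The next question is recorded in Linckelmann \cite{Lin21}.

\begin{ques}
\label{1.2}
{\rm (Rickard.)}
Does the conclusion of Theorem \ref{1.1} hold for blocks with arbitrary
defect groups?
\end{ques}

The closest earlier work is the partial answer in \cite{Lin21}. It is
shown there that $(*)$ holds when the $kD$-module $\ell M$ is
$\cF$-stable, and that it becomes true in general when $\ell M$ is
replaced by $kX \otimes_{kD} \ell M$ for an $\cF$-characteristic biset
$X$. To our knowledge, no failure of $(*)$ has been exhibited. We
answer the question in the negative. Below, $\Sigma_n$ denotes the
symmetric group and $S^\lambda$ a Specht module.

\begin{thm}
\label{1.3}
For every prime $p$, there exist a block algebra $B$, a simple
$B$-module $M$ and $\cF$-isomorphic subgroups $P$ and $Z$ of $D$, of
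order $p$, such that $iM$ is free as a $kP$-module but not as a
$kZ$-module. In particular, $\cV_D(iM) \neq r^{-1}(\cV_B(M))$.
One can take:

\noin {\bf (1)} $G = \SL_3(3)$ and $M$ of dimension $26$, when $p = 2$,

\noin {\bf (2)} $G = \Sigma_{33}$ and $M = S^{(19, 11, 3)}$, when $p = 3$,

\noin {\bf (3)} $G = \Sigma_{p^2 + p - 1}$ and
$M = S^{(p^2 - p - 1, \, 2p)}$, when $p \geq 5$.
\end{thm}

Our approach comes from Barker--Gelvin \cite[Section 5]{BG21}. They
showed that an isomorphism between $p$-subgroups is realized by a unit
of an interior algebra exactly when it matches up the local points of
all the subgroups, preserving multiplicities. Invariance under fusion
can thus be tested one local point at a time. We apply that principle
to varieties. A variety does not see how often a direct summand
occurs, so the relevant issue becomes whether a multiplicity is zero.

For a $p$-subgroup $P$ of $G$, the local points $\gamma$ of $P$ on $kG$
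correspond to the isomorphism classes of simple $kC_G(P)$-modules
$S_\gamma$, through the condition $\br_P(\gamma) S_\gamma \neq 0$.
Given an idempotent $e \in (kG)^P$, the {\bf multiplicity} of
$P_\gamma$ in $e$ is
$$m(P_\gamma, e) = \dim_k (\br_P(e) S_\gamma) \; .$$
It counts the terms belonging to $\gamma$ in a primitive idempotent
decomposition of $e$ in $(kG)^P$. For $P \leq D$, let $\cL(P)$ be the
set of those $\gamma$ such that $S_\gamma$ lies in the block $b_P$. We
say that $\gamma, \delta \in \cL(P)$ are {\bf power conjugate} provided
$\delta = {}^g \gamma$ for some $g \in N_G(P)$ that acts on $P$ as a
map $u \mapsto u^t$, with $t$ a fixed integer.

\begin{thm}
\label{1.4}
Let $\ell$ be an almost-source idempotent of $B$. Then the following
three conditions are equivalent:

\noin {\bf (a)} The idempotent $\ell$ has the inverse image property.

\noin {\bf (b)} The equality $(*)$ holds for every $B$-module $M$ such
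that $\cV_B(M)$ has dimension $1$.

\noin {\bf (c)} For every non-trivial elementary abelian $E \leq D$,
every $\gamma \in \cL(E)$ is power conjugate to some $\delta$ satisfying
$m(E_\delta, \ell) \neq 0$.
\end{thm}

Using that criterion, we shall see that failure is the usual behaviour
for symmetric groups.

\begin{thm}
\label{1.5}
Suppose $p \geq 5$ and $G$ is a symmetric group. Then the source
idempotents of $B$ have the inverse image property if and only if $D$
is abelian.
\end{thm}

The criterion also has two positive consequences. The first of them
says that Question \ref{1.2} has an affirmative answer if one is
allowed to enlarge the source idempotent.

\begin{thm}
\label{1.6}
{\bf (1)} Every block has an almost-source idempotent with the inverse
image property.

\noin {\bf (2)} If $G$ is $p$-solvable, then every almost-source
idempotent of $B$ has the inverse image property.
\end{thm}

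In Section \ref{s2}, we express both sides of $(*)$ in terms of local
points. In Section \ref{s3}, we construct modules that distinguish
between local points, and we prove Theorem \ref{1.4}. Section \ref{s4}
gives a sufficient condition for a multiplicity to vanish and treats
the example for $p = 2$. The proofs of Theorems \ref{1.3} and \ref{1.5}
are completed in Section \ref{s5}. Theorem \ref{1.6} is proved in
Section \ref{s6}.

\section{Varieties of local pointed groups}
\label{s2}

We begin by listing what we need about varieties. By convention, the
variety of any module contains the origin. For an elementary abelian
$p$-group $E$, we identify $\cV_E$ with the vector space
$k \otimes_{\FF_p} E$, compatibly with the automorphisms of $E$. We
write $\cV_E^+$ for the complement in $\cV_E$ of the subspaces
$\cV_F$, where $F < E$. Thus $\cV_E$ is the disjoint union of the sets
$\cV_F^+$ for $F \leq E$. The first three of the following facts can be
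found in Benson \cite[Chapter 5]{Ben91}.

\smallskip
\noin {\bf (V1)} Varieties of modules are closed and homogeneous, and
they satisfy the subgroup theorem. Direct sums correspond to unions and
tensor products to intersections. A module is projective if and only if
its variety is $\{ 0 \}$. The maps $\rho_K^H$ are finite, and
$\cV_H(\Ind_K^H(U)) = \rho_K^H(\cV_K(U))$.

\smallskip
\noin {\bf (V2)} (Quillen.) Every point of $\cV_H$ is the image of some
$v \in \cV_E^+$, with $E \leq H$ elementary abelian. Two such pairs
$(E, v)$ give the same point of $\cV_H$ if and only if they are
$H$-conjugate.

\smallskip
\noin {\bf (V3)} (Carlson.) Given a non-zero $\zeta \in H^n(H, k)$,
with $n$ positive and even, there is an exact sequence
$0 \rightarrow L_\zeta \rightarrow \Omega^n k \rightarrow k
\rightarrow 0$ such that $\cV_H(L_\zeta)$ is the zero set of $\zeta$.

\smallskip
\noin {\bf (V4)} (Linckelmann \cite{Lin02, Lin17}.) Two pairs $(E, v)$,
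with $E \leq D$ elementary abelian and $v \in \cV_E^+$, give the same
point of $\cV_B$ if and only if some $\cF$-isomorphism carries one to
the other.

\smallskip
Let $M$ be a $kG$-module and let $E_\gamma$ be a local pointed group on
$kG$, with $E$ non-trivial and elementary abelian. We define
$$\cW_M(E_\gamma) = \cV_E^+ \cap \cV_E(jM)$$
where $j \in \gamma$. The $kE$-module $jM$ is independent of $j$, up to
isomorphism. The set $\cW_M(E_\gamma)$ is closed under multiplication
by non-zero scalars, and
$\cW_M({}^g (E_\gamma)) = {}^g \cW_M(E_\gamma)$ for $g \in G$.

\begin{lem}
\label{2.1}
With $M$ and $E$ as above, let $e$ be an idempotent of $(kG)^E$. Then
$\cV_E^+ \cap \cV_E(eM)$ is the union of the sets $\cW_M(E_\gamma)$,
where $\gamma$ runs over the local points such that
$m(E_\gamma, e) \neq 0$.
\end{lem}

\begin{proof}
A primitive idempotent decomposition $e = \sum j$ in $(kG)^E$ gives a
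decomposition of $kE$-modules $eM = \bigoplus jM$. Suppose $j$ does not
belong to a local point. By Rosenberg's Lemma, $j = \tr_F^E(jaj)$ for
some $F < E$ and $a \in (kG)^F$. By Higman's Criterion, $jM$ is
relatively $F$-projective. So $\cV_E(jM)$ is contained in $\cV_F$,
which is disjoint from $\cV_E^+$.
\end{proof}

The next lemma is well-known.

\begin{lem}
\label{2.2}
Let $\ell$ be an almost-source idempotent, let $P \leq D$ and let
$\gamma$ be a local point of $P$ on $kG$. If $m(P_\gamma, \ell) \neq 0$,
then $\gamma \in \cL(P)$. The converse holds when $P$ is fully
$\cF$-centralized.
\end{lem}

\begin{proof}
The first assertion holds because $\br_P(\ell) \leq b_P$. Suppose $P$ is
fully $\cF$-centralized. Then $R = C_D(P)$ is a defect group of $b_P$.
The idempotent $\br_P(\ell)$ is fixed by $R$, and its image under the
$R$-relative Brauer map is $\br_{PR}(\ell) \neq 0$. So $\br_P(\ell)$
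has a source idempotent of $b_P$ as a summand. By \cite[6.4.6]{Lin18},
that summand annihilates no simple $kC_G(P) b_P$-module.
\end{proof}

\begin{pro}
\label{2.3}
Let $\ell$ be an almost-source idempotent and $M$ a $B$-module. Let
$E \leq D$ be non-trivial and elementary abelian, and let
$v \in \cV_E^+$.

\noin {\bf (1)} We have $\rho_E^D(v) \in \cV_D(\ell M)$ if and only if
$v \in \cW_M(E_\gamma)$ for some $\gamma \in \cL(E)$ such that
$m(E_\gamma, \ell) \neq 0$.

\noin {\bf (2)} We have $\rho_E^D(v) \in r^{-1}(\cV_B(M))$ if and only
if $v \in \cW_M(E_\gamma)$ for some $\gamma \in \cL(E)$.
\end{pro}

\begin{proof}
Part (1) follows from the subgroup theorem and the two lemmas.

Any $\cF$-isomorphism $E \rightarrow E'$ is conjugation by some
$g \in G$ satisfying ${}^g (E, b_E) = (E', b_{E'})$, and such $g$
carries $\cL(E)$ onto $\cL(E')$. So both of the conditions in (2) are
unaffected when $(E, v)$ is moved by an $\cF$-isomorphism.

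Suppose $r(\rho_E^D(v))$ lies in $\cV_B(M) = r(\cV_D(iM))$. By (V2) and
(V4), we can move $(E, v)$ so that $\rho_E^D(v) \in \cV_D(iM)$. Part
(1), applied to $i$, now supplies $\gamma$. Conversely, suppose $\gamma$
exists. We can move $(E, v)$ so that $E$ is fully $\cF$-centralized.
Then $m(E_\gamma, i) \neq 0$ by Lemma \ref{2.2}, and part (1) gives
$\rho_E^D(v) \in \cV_D(iM)$.
\end{proof}

Thus, the left-hand side of $(*)$ is always contained in the right-hand
side. Any difference between them arises from a point in some $\cL(E)$
that does not occur in $\ell$. When $D$ is abelian, all the subgroups
of $D$ are fully $\cF$-centralized, and we recover Theorem \ref{1.1}.

\section{Modules supported at one local point}
\label{s3}

To prove that a missing local point can be detected, we need modules
whose sets $\cW_M(E_\delta)$ are as small as conjugation allows. We
obtain them by tensoring with Carlson modules and inducing from a
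centralizer. That technique goes back to Benson--Carlson--Robinson
\cite{BCR90}; see also Carlson--Rickard \cite{CR13}. Here, it has to
separate the simple modules within a single block of the centralizer.

\begin{thm}
\label{3.1}
Let $E \leq D$ be non-trivial and elementary abelian. Let
$\gamma \in \cL(E)$ and let $Y$ be a closed homogeneous subvariety of
$\cV_E$. Then there is a $B$-module $M$ such that
$\dim(\cV_B(M)) \leq \dim(Y)$ and, for all $\delta \in \cL(E)$,
$$\cW_M(E_\delta) = \bigcup_g \, (\cV_E^+ \cap {}^g Y)$$
where $g$ runs over the elements of $N_G(E)$ satisfying
${}^g \gamma = \delta$.
\end{thm}

\begin{proof}
Write $C = C_G(E)$. By (V2), the map $\rho_E^C$ is injective. The set
$\rho_E^C(Y)$ is closed and homogeneous, so it is the common zero set
of some non-zero homogeneous elements $\zeta_1, \ldots, \zeta_s$ of
$H^*(C, k)$ having positive even degrees. Define a $kC$-module
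$$U = S_\gamma \otimes L_{\zeta_1} \otimes \cdots \otimes
  L_{\zeta_s} \; .$$
Then $\cV_C(U) \subseteq \rho_E^C(Y)$. The central $p$-subgroup $E$
acts trivially on $S_\gamma$, so $\cV_E(U) = Y$.

Let $f$ be a primitive idempotent of $kC$. Since $f$ commutes with $E$,
the space $fU$ is a $kE$-module. We claim that
\begin{equation}
\cV_E(fU) = \begin{cases}
Y & \text{if } f S_\gamma \neq 0, \\
\{ 0 \} & \text{if } f S_\gamma = 0.
\end{cases} \tag{$\dagger$}
\end{equation}
Suppose $f S_\gamma = 0$. Consider the class of $kC$-modules $X$ such
that $fX$ is projective over $kE$. It contains $S_\gamma$ and all the
projective $kC$-modules. If it contains two terms of a short exact
sequence, then it contains the third. Let $X$ be in the class.
Tensoring $X$ with a projective resolution of $k$, we see that each
$X \otimes \Omega^n k$ is in the class. By (V3), so is each
$X \otimes L_\zeta$. Hence $U$ is in the class, as required. Now suppose
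$f S_\gamma \neq 0$. A primitive idempotent decomposition of $1$ in $kC$
expresses the $kE$-module $U$ as a direct sum of copies of $fU$ together
with summands just shown to be projective. So
$\cV_E(fU) = \cV_E(U) = Y$. The claim is proved.

Put $M_0 = \Ind_C^G(U)$ and $M = b M_0$. By (V1), the variety of $M_0$
has dimension at most $\dim(Y)$. Since $iM$ is a summand of the
restriction of $M_0$ to $D$, the same bound holds for $\cV_B(M)$.

Let $\delta \in \cL(E)$, and choose a primitive idempotent $f$ of $kC$
such that $f S_\delta \neq 0$. We have $f \in (kG)^E$ and
$\br_E(f) = f$. So $\delta$ is the only local point of $E$ occurring in
$f$. The elements of $\delta$ lie in $B$. Hence, by Lemma \ref{2.1},
$$\cW_M(E_\delta) = \cW_{M_0}(E_\delta)
  = \cV_E^+ \cap \cV_E(f M_0) \; .$$
As a $kC$-module, $M_0$ is the direct sum of the modules
$M_g = k[CgC] \otimes_{kC} U$, indexed by the double cosets $CgC$. So
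$f M_0 = \bigoplus f M_g$.

Suppose $\cV_E(M_g)$ contains some $v \in \cV_E^+$. By Mackey
decomposition, $v$ lies in the variety of
$\Ind_{E \cap {}^h C}^E({}^h U)$ for some $h \in CgC$. That forces
$E \leq {}^h C$. Writing $(E', v') = {}^{h^{-1}} (E, v)$, we have
$E' \leq C$ and
$\rho_{E'}^C(v') \in \cV_C(U) \subseteq \rho_E^C(\cV_E)$. By (V2),
$E'$ is $C$-conjugate to a subgroup of $E$. So $E' = E$, and therefore
$g \in N_G(E)$.

For $g \in N_G(E)$, we have $M_g \cong {}^g U$. By $(\dagger)$, the
variety $\cV_E(f M_g)$ is ${}^g Y$ when ${}^g \gamma = \delta$, and it
is $\{ 0 \}$ otherwise. The required formula follows.
\end{proof}

We now prove Theorem \ref{1.4}. Trivially, (a) implies (b).

Assume (b). Let $E$ and $\gamma$ be as in (c). An automorphism of $E$
acts on $\cV_E$ as a scalar if and only if it is a power map. The
eigenspaces of the other automorphisms, together with the subspaces
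$\cV_F$ for $F < E$, form a finite collection of proper subspaces of
$\cV_E$. Since $k$ is infinite, we can choose $v \in \cV_E$ outside all
of them. Let $M$ be the module supplied by Theorem \ref{3.1} for the
line $Y = kv$. Then $v \in \cW_M(E_\gamma)$. By part (2) of Proposition
\ref{2.3}, $\rho_E^D(v) \in r^{-1}(\cV_B(M))$. In particular,
$\cV_B(M)$ has dimension exactly $1$. By the assumption,
$\rho_E^D(v) \in \cV_D(\ell M)$. By part (1) of the proposition,
$v \in \cW_M(E_\delta)$ for some $\delta \in \cL(E)$ satisfying
$m(E_\delta, \ell) \neq 0$. So there exists $g \in N_G(E)$ such that
${}^g \gamma = \delta$ and $v \in {}^g Y$. Then $v$ is an eigenvector
for $g$, and $g$ must act on $E$ as a power map. Thus (c) holds.

Assume (c). If $g \in N_G(E)$ acts on $E$ as a power map, then $g$ acts
on $\cV_E$ as a non-zero scalar. Therefore
$\cW_M(E_\gamma) = \cW_M(E_\delta)$ whenever $\gamma$ and $\delta$ are
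power conjugate. So the two parts of Proposition \ref{2.3} describe the
same points $v$. By (V2), the two sides of $(*)$ coincide. The proof of
Theorem \ref{1.4} is complete.

\section{Local points missing from a source idempotent}
\label{s4}

The following lemma is an instance of Puig's correspondence between
points and projective summands of multiplicity modules
\cite[Section 19]{The95}. We give a direct proof.

\begin{lem}
\label{4.1}
Let $R$ be a $p$-subgroup of a group $H$, and let $j$ be a primitive
idempotent of $(kH)^R$ such that $\br_R(j) \neq 0$. Let $P < R$ with
$|P| = p$. Let $S$ be a simple $kC_H(P)$-module that is projective as a
module for $C_R(P)/P$. Then $\br_P(j) S = 0$.
\end{lem}

\begin{proof}
Let $\pi : (kH)^P \rightarrow \End_k(S)$ be the composite of $\br_P$
with the representation on $S$. It is a surjective homomorphism of
$C_R(P)$-algebras. By Higman's Criterion, there exists $a \in (kH)^P$
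such that $\tr_P^{C_R(P)}(\pi(a)) = 1$. Since $|P| = p$, we have
$N_R(P) = C_R(P)$. So Mackey decomposition gives
$$\br_P(\tr_P^R(a)) = \tr_P^{C_R(P)}(\br_P(a)) \; .$$
Hence $\pi(\tr_P^R(a)) = 1$, and $\pi(j) = \pi(\tr_P^R(jaj))$. The
element $\tr_P^R(jaj)$ belongs to the local algebra $j (kH)^R j$ and is
annihilated by $\br_R$, so it is nilpotent. Therefore the idempotent
$\pi(j)$ is zero.
\end{proof}

Theorem \ref{3.1} converts vanishing multiplicities into failures of
$(*)$, but it gives no control over the composition length of $M$. To
obtain simple modules, we shall use Brauer quotients.

\begin{lem}
\label{4.2}
Let $P \leq D$ have order $p$, and suppose $P$ is $\cF$-isomorphic to a
subgroup $Z \leq Z(D)$. Let $\gamma \in \cL(P)$ satisfy
$m(P_\gamma, i) = 0$. Let $M$ be a $p$-permutation $B$-module such that
$M(P) \cong S_\gamma$ as $kC_G(P)$-modules. Then $iM$ is free over $kP$
but not over $kZ$, and $\cV_D(iM) \neq r^{-1}(\cV_B(M))$.
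\end{lem}

\begin{proof}
The $kD$-module $iM$ is a permutation module. So, given $Q \leq D$ of
order $p$, it is free over $kQ$ if and only if the Brauer quotient
$(iM)(Q) = \br_Q(i) M(Q)$ is zero. That is the case for $Q = P$. Let
$g \in G$ satisfy ${}^g (P, b_P) = (Z, b_Z)$, and put
$\delta = {}^g \gamma$. Then $\delta \in \cL(Z)$ and
$M(Z) \cong S_\delta$. Since $Z$ is fully $\cF$-centralized, Lemma
\ref{2.2} gives $\br_Z(i) M(Z) \neq 0$.

It follows that $\cV_Z(iM) = \cV_Z$ and $\cV_P(iM) = \{ 0 \}$. The lines
$\cV_Z$ and $\cV_P$ have the same image in $\cV_B$. So
$\rho_P^D(\cV_P)$ is contained in $r^{-1}(\cV_B(M))$ but not in
$\cV_D(iM)$.
\end{proof}

Let us prove Theorem \ref{1.3} in the case $p = 2$. Put $G = \SL_3(3)$,
acting on $V = \FF_3^3$, and let $B$ be the principal block algebra.
Every involution in $G$ has eigenvalues $1, -1, -1$. So the involutions
are all conjugate, and their centralizers are isomorphic to $\GL_2(3)$.
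That group has a self-centralizing normal subgroup $Q_8$, hence only
one $2$-block. We have $\GL_2(3)/Q_8 \cong \Sigma_3$. Let $T$ be the
inflation to $\GL_2(3)$ of the $2$-dimensional projective simple
$k\Sigma_3$-module. The non-central involutions of $\GL_2(3)$ have
determinant $-1$. They map to transpositions, so $T$ is free over each
of the subgroups that they generate.

The Sylow $2$-subgroup $D$ is semidihedral of order $16$. Let $z$ be its
central involution and let $x$ be another involution in $D$. Put
$Z = \langle z \rangle$ and $P = \langle x \rangle$. These subgroups are
$\cF$-isomorphic, and $C_D(P) = P \times Z$. Let $\gamma \in \cL(P)$ be
the point with $S_\gamma \cong T$. Since $z$ is a non-central involution
of $C_G(P)$, Lemma \ref{4.1} gives $m(P_\gamma, i) = 0$.

The stabilizer in $G$ of a $1$-dimensional subspace $L \leq V$ maps onto
$\GL(V/L) \cong \GL_2(3)$. Inflating $T$ to the stabilizer and inducing
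to $G$, we obtain a $p$-permutation module
$$M = \bigoplus_L T_L$$
of dimension $26$, with $L$ running over the $13$ such subspaces. The
involution $x$ stabilizes five of them. One is the fixed space $L_0$ of
$x$. On $V/L_0$, the involution acts as $-1$, so it acts trivially on
$T_{L_0}$. For the other four, $x$ has determinant $-1$ on $V/L$, so
$T_L$ is free over $kP$. Since $C_G(P)$ maps isomorphically to
$\GL(V/L_0)$, we obtain $M(P) \cong T_{L_0} \cong S_\gamma$.

It remains to check that $M$ is a simple $B$-module. A transvection
stabilizes four of the subspaces $L$. It acts trivially on $V/L$ for
one of them, and with order $3$ for the others. So the Brauer character
of $M$ has value $2 - 3 = -1$ there. By \cite{JLPW95}, the simple
$kG$-modules of dimension less than $26$ have dimensions $1$, $12$,
$16$, and their Brauer characters have values $1$, $3$, $-2$,
respectively, at a transvection. Any sum of those characters with
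degree $26$ has a positive value there. So $M$ is simple. Since
$M(P) \neq 0$ and $kC_G(P)$ has only one block, Brauer's Third Main
Theorem puts $M$ in the principal block. Lemma \ref{4.2} now applies.

\section{Symmetric groups}
\label{s5}

In this section, $p$ is odd. For the representation theory of symmetric
groups, we refer to James--Kerber \cite{JK81}. We define a power $a$ of
$p$ and a partition $\mu$ of $a$ by
$$a = 9, \;\; \mu = (5, 3, 1) \;\; \text{ if } p = 3; \qquad
  a = p, \;\; \mu = (p - 2, 2) \;\; \text{ if } p \geq 5.$$
No hook length of $\mu$ is divisible by $p$. So $S^\mu$ is a projective
simple $k\Sigma_a$-module.

Let $G = \Sigma_n$ and suppose $B$ has weight $w \geq a$. Let $\kappa$
be the $p$-core of $B$, a partition of $c = n - pw$. Let $e_\kappa$ be
the block of $k\Sigma_c$ containing the projective simple module
$S^\kappa$. By the standard description of the blocks of $kG$, we can
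take $D$ to be a Sylow $p$-subgroup of $\Sigma_{pw}$, with
$C_G(D) = Z(D) \times \Sigma_c$ and $b_D = e_\kappa$.

The group $D$ is a direct product of iterated wreath products of groups
of order $p$, and it has an orbit of size at least $pa$. So there is a
set $\Delta$ of $pa$ letters such that any two $D$-translates of
$\Delta$ are equal or disjoint and, writing $G_1$ for the symmetric
group on $\Delta$, the group $D_1 = D \cap G_1$ is a Sylow $p$-subgroup
of $G_1$. The stabilizer of $\Delta$ in $D$ acts on $\Delta$ as $D_1$.

Write $D_1 = D_0 \wr P$, where $D_0$ is a Sylow $p$-subgroup of
$\Sigma_a$ and $P = \langle x \rangle$ has order $p$. Then $x$ is a
product of $a$ disjoint $p$-cycles, and
$$C_{G_1}(P) \cong C_p \wr \Sigma_a \; , \qquad
  C_{D_1}(P) \cong P \times D_0$$
with $D_0$ embedded diagonally. The action on the $P$-orbits in $\Delta$
gives a surjection $C_{G_1}(P) \rightarrow \Sigma_a$, which induces an
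injection on $C_{D_1}(P)/P$.

Let $E_2$ be the elementary abelian group generated by those $p$-cycles
in $D$ whose supports are disjoint from $\Delta$. Put
$E = P \times E_2$. Then
$$C_G(E) = C_{G_1}(P) \times E_2 \times \Sigma_c \; .$$
The first factor has a self-centralizing normal $p$-subgroup, hence only
one block. So $e_\kappa$ is a block of $kC_G(E)$. Let $\gamma$ be the
local point of $E$ such that $S_\gamma$ is the inflation of
$S^\mu \otimes S^\kappa$ along
$C_G(E) \rightarrow \Sigma_a \times \Sigma_c$.

\begin{lem}
\label{5.1}
The source idempotent $i$ can be chosen so that $i \leq e_\kappa$. We
have $\gamma \in \cL(E)$ and $m(E_\gamma, i) = 0$.
\end{lem}

\begin{proof}
Let $i_1$ be a primitive idempotent of $(kG_1)^{D_1}$ with augmentation
$1$. Brauer maps preserve augmentation, so $\br_{D_1}(i_1) \neq 0$.
Since $S^\mu$ is projective for $C_{D_1}(P)/P$, Lemma \ref{4.1} gives
$\br_P(i_1) S^\mu = 0$.

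Each $D$-translate ${}^u \Delta$ determines an idempotent ${}^u i_1$.
These idempotents commute, and their product $j$ is a $D$-fixed
idempotent of $k\Sigma_{pw}$ with augmentation $1$. So $\br_D(j)$ is a
non-zero idempotent of the local algebra $kZ(D)$. Hence $\br_D(j) = 1$
and $\br_D(j e_\kappa) = b_D$. The point of $D$ containing $i$ therefore
occurs in $j e_\kappa$, and we can choose $i$ so that
$i \leq j e_\kappa \leq i_1 e_\kappa$. The idempotent $i_1 e_\kappa$ is
fixed by $E$. Therefore,
$$0 \neq \br_E(i) \leq \br_E(i_1 e_\kappa) = \br_P(i_1) e_\kappa \; .$$
It follows that $b_E = e_\kappa$ and $\br_E(i) S_\gamma = 0$.
\end{proof}

\begin{thm}
\label{5.2}
Suppose $p$ is odd and $B$ is a block algebra of a symmetric group with
weight at least $a$. Then the source idempotents of $B$ do not have the
inverse image property.
\end{thm}

\begin{proof}
Let $g \in N_G(E)$ act on $E$ as a power map. Then $g$ normalizes $P$.
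So $g$ permutes the $P$-orbits in $\Delta$, and it also permutes the $c$
letters fixed by $E$. It therefore induces an inner automorphism of the
quotient $\Sigma_a \times \Sigma_c$ of $C_G(E)$, and
${}^g \gamma = \gamma$. By Lemma \ref{5.1}, condition (c) of Theorem
\ref{1.4} fails for $i$.
\end{proof}

A block of a symmetric group has abelian defect groups if and only if
its weight is less than $p$. So Theorem \ref{1.5} follows from Theorems
\ref{1.1} and \ref{5.2}. We make no claim to a classification of the
blocks of symmetric groups with the inverse image property when
$p \leq 3$.

We now finish the proof of Theorem \ref{1.3}. Let $s$ be the number of
parts of $\mu$. For $1 \leq t \leq s$, define
$$\kappa_t = (p - 1)(s - t) \; , \qquad
  \lambda_t = p \mu_t + \kappa_t \; .$$
Thus $\lambda$ is the partition in part (2) or (3) of the theorem. The
$\beta$-numbers of $\mu$ are $\beta_t = \mu_t + s - t$, and those of
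$\lambda$ are $p \beta_t$. So $\lambda$ has $p$-core $\kappa$ and weight
$a$. Let $M = S^\lambda$, and let $B$ be the block algebra to which it
belongs. In the above notation, $w = a$ and $D = D_1$ and $E = P$.

\begin{lem}
\label{5.3}
The module $M$ is a simple $p$-permutation module, and
$M(P) \cong S_\gamma$.
\end{lem}

\begin{proof}
A theorem of James--Murphy \cite{JM79} asserts that the Specht module of
a $p$-regular partition is simple provided, within each column, all the
hook lengths have the same $p$-adic valuation. The partition $\lambda$
has distinct parts, so it is $p$-regular. The hook lengths in any one
column of $\lambda$ are the positive integers of the form
$p \beta_t - y$, where $y$ is a fixed non-negative integer that is not a
$\beta$-number of $\lambda$. If $p$ does not divide $y$, then they all
have valuation $0$. If $p$ divides $y$, then each is $p$ times a hook
length of $\mu$, and they all have valuation $1$. So $M$ is simple.

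Since $\lambda$ is $p$-regular, the standard bilinear form on the Young
permutation module of $\lambda$ is non-zero on $M$. By simplicity, it is
non-degenerate on $M$. So the Specht lattice over the $p$-adic integers
is a direct summand of a permutation lattice, and $M$ is a
$p$-permutation module.

Let $g$ be a $p$-regular element of $C_G(P)$, with image
$(\sigma, \tau) \in \Sigma_a \times \Sigma_c$. On restriction to
$P \times \langle g \rangle$, the Specht lattice is the direct sum of a
projective lattice and a lattice on which $P$ acts trivially. The
latter reduces to $M(P)$. So the Brauer character of $M(P)$ has value
$\chi^\lambda(xg)$ at $g$, where $\chi^\lambda$ denotes the ordinary
irreducible character labelled by $\lambda$.

The cycle lengths of $xg$ on $\Delta$ are $p$ times the cycle lengths of
$\sigma$. Removing a rim hook of length $ph$ from $\lambda$ amounts to
replacing some $p \beta_t$ with $p(\beta_t - h)$. Such removals
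correspond, with the same leg lengths, to removals of rim hooks of
length $h$ from $\mu$. The correspondence persists under repeated
removals, and $\lambda$ has been reduced to $\kappa$ when $\mu$ has been
exhausted. The Murnaghan--Nakayama Rule now gives
$$\chi^\lambda(xg) = \chi^\mu(\sigma) \, \chi^\kappa(\tau) \; .$$
So $M(P)$ has the same Brauer character as the simple module $S_\gamma$.
\end{proof}

The group $Z = Z(D)$ is generated by a product of $a$ disjoint
$p$-cycles, so it is conjugate to $P$ in $G_1$. Since $G_1$ centralizes
$e_\kappa$, that idempotent is a block of $kC_G(Z)$. Since
$i \leq e_\kappa$, we have $b_Z = e_\kappa = b_P$. Therefore $P$ and $Z$
are $\cF$-isomorphic. By Lemmas \ref{5.1} and \ref{5.3}, all the
hypotheses of Lemma \ref{4.2} are satisfied. The proof of Theorem
\ref{1.3} is complete.

\section{Some idempotents with the inverse image property}
\label{s6}

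We call an almost-source idempotent $\ell$ {\bf locally full} provided
$m(P_\gamma, \ell) \neq 0$ for all $P \leq D$ and all
$\gamma \in \cL(P)$. By Theorem \ref{1.4}, such an idempotent has the
inverse image property. So Theorem \ref{1.6} follows from the two
propositions in this section.

We shall use the Burry--Carlson--Puig Theorem \cite[Section 20]{The95}
in the following form. Let $R_\delta \leq N_\nu \leq D_\alpha$ be
pointed groups on a $D$-algebra, with $R_\delta$ local and
$N = N_D(R)$. If $R_\delta$ is a defect pointed subgroup of $N_\nu$,
then it is a defect pointed subgroup of $D_\alpha$.

\begin{pro}
\label{6.1}
Every block has a locally full almost-source idempotent.
\end{pro}

\begin{proof}
Given $N \leq D$, let us call a pointed group $N_\nu$ on $kG$
{\bf aligned} provided every local pointed subgroup $Q_\epsilon$ of
$N_\nu$ satisfies $\epsilon \in \cL(Q)$. Equivalently,
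$\br_Q(j) \leq b_Q$ for all $Q \leq N$ and $j \in \nu$. By the
definition of inclusion of Brauer pairs, $R_\delta$ is aligned whenever
$\delta \in \cL(R)$. If $D_\alpha$ has such a pointed group $R_\delta$
as a defect pointed subgroup, then $D_\alpha$ is aligned too, because
every local pointed subgroup of $D_\alpha$ is $D$-conjugate to a pointed
subgroup of $R_\delta$.

Take a primitive idempotent decomposition of $1$ in $(kG)^D$, and let
$\ell$ be the sum of those terms whose points are aligned. The terms of
$\ell$ include a source idempotent. So $\ell$ is an almost-source
idempotent of $B$.

Let $P \leq D$ and $\gamma \in \cL(P)$. We must find an aligned pointed
group $D_\alpha$ containing $P_\gamma$. Choose $R_\delta$ maximal
subject to $P_\gamma \leq R_\delta$ and $R \leq D$ and
$\delta \in \cL(R)$. Put $N = N_D(R)$. Since $\cF$ is saturated, there
exists $g \in G$ such that ${}^g (N, b_N) \leq (D, b_D)$ and ${}^g R$ is
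fully $\cF$-normalized, hence fully $\cF$-centralized. The idempotent
$e = g^{-1} i g$ is fixed by $N$, and $\br_Q(e) \leq b_Q$ for all
$Q \leq N$. By Lemma \ref{2.2},
$$m(R_\delta, e) = m({}^g (R_\delta), i) \neq 0 \; .$$
Decomposing $e$ in $(kG)^N$, we obtain an aligned pointed group $N_\nu$
containing $R_\delta$. Some defect pointed subgroup $Q_\epsilon$ of
$N_\nu$ contains $R_\delta$. But $\epsilon \in \cL(Q)$, so
$Q_\epsilon = R_\delta$ by maximality. Choose any point $\alpha$ of $D$
such that $N_\nu \leq D_\alpha$. By the Burry--Carlson--Puig Theorem,
$R_\delta$ is a defect pointed subgroup of $D_\alpha$. Therefore
$D_\alpha$ is aligned, and it contains $P_\gamma$.
\end{proof}

\begin{pro}
\label{6.2}
If $G$ is $p$-solvable, then every almost-source idempotent of $B$ is
locally full.
\end{pro}

\begin{proof}
Every almost-source idempotent has a source idempotent as a summand. So
it suffices to treat $i$. Put $A = iBi$. A theorem of Puig, in
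\cite[Section 10.6]{Lin18}, gives an isomorphism of interior
$D$-algebras
$$A \cong T \otimes k_\theta H \; .$$
Here $T$ is the algebra of $k$-endomorphisms of an indecomposable
endopermutation $kD$-module with vertex $D$, and $k_\theta H$ is a
twisted group algebra of a group $H$ that has $D$ as a Sylow
$p$-subgroup and $\cF$ as its fusion system on $D$.

For $P \leq D$, let $l(P)$ be the number of $\gamma \in \cL(P)$ such
that $m(P_\gamma, i) \neq 0$. That is the number of isomorphism classes
of simple modules for the Brauer quotient
$A(P) \cong T(P) \otimes (k_\theta H)(P)$. The algebra $T(P)$ is a
non-zero matrix algebra. The isomorphism class of $(k_\theta H)(P)$
depends only on the $H$-conjugacy class of $P$. So $l(P)$ depends only
on the $\cF$-isomorphism class of $P$. The same is true of $|\cL(P)|$.
By Lemma \ref{2.2}, the two numbers agree when $P$ is fully
$\cF$-centralized. Hence they agree for all $P$.
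\end{proof}

\end{document}
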